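\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbE}{\mathbb E}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Pinning models and a one-step estimate]{A one-step approach to disorder irrelevance in pinning models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a renewal process with inter-arrival law $L(n)n^{-1-\alpha}$ which collects an independent random reward at each of its points. Alexander and Toninelli proved that, for $0<\alpha<1/2$ and weak disorder, the quenched free energy near the critical point is at least $1-\epsilon$ times the annealed one. They proved the same for $1/2\le\alpha<1$ outside a small window around the annealed critical point. We deduce these results from a single explicit inequality, valid at every disorder strength. Its proof follows the logarithms of a linear and of a quadratic functional as one site is added to the system, and uses only elementary inequalities. No interpolation, truncation, coarse graining or finite-size estimate is needed, and the disorder need not be Gaussian.
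\end{abstract}

\maketitle

\section{Introduction}

Think of a directed polymer which touches a defect line at the points of a renewal process $\tau$, whose gaps have length $n$ with probability of order $n^{-1-\alpha}$. A contact at $n$ earns the reward $h+\beta\omega_n$, where the $\omega_n$ are independent and centered. As $h$ crosses a critical value $h_c(\beta)$, the polymer passes from a delocalized phase, with zero density of contacts, to a localized one. The same mechanism describes wetting of a rough wall and DNA denaturation \cite{G}.

For $\beta=0$ the model is solvable: if $0<\alpha<1$, the free energy vanishes at the critical point with exponent $1/\alpha$. The Harris criterion predicts that weak disorder changes this exponent for $\alpha>1/2$ and preserves it for $\alpha<1/2$. The first prediction was confirmed in \cite{GT06}. The second was confirmed by Alexander \cite{A}, in the strong form that the ratio of the quenched to the annealed free energy is close to $1$. He computed the second moment of a truncated partition function on the scale of the correlation length, and then joined many such blocks.

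Toninelli \cite{T} obtained the same statement by replica coupling. His proof combines two Gaussian interpolations, a differential inequality and a H\"older bound on a two-replica model. For $\alpha\ge1/2$ it also requires a finite-size correction to the free energy and tail estimates for the intersection of two renewals. The method was sharpened in \cite{GT09}. Lacoin \cite{L} later gave a short martingale proof that the critical point and the critical exponent are preserved; see \cite{BL} for a variant at $\alpha=1/2$. That argument identifies the free energy on a logarithmic scale, and does not bound the ratio.

Our aim is to prove the full statements, Theorems 2.1, 2.2 and 2.4 of \cite{T}, by one short computation. After the usual exponential tilt of the renewal, the partition function is a martingale $M_n$. Let $p_n$ be the probability of a contact at $n$ for the polymer which has felt the disorder up to $n-1$. Adding the site $n$ lowers $\log M_n$ on average by at most about $\beta^2p_n^2$. Now let $Y_n$ be a discounted count of the \emph{future} common contacts of two such polymers. The site $n$ drops out of this count, and for this reason $\log Y_n$ falls on average by at least a constant times $p_n^2$. But $Y_n$ decays no faster than $M_n^2$, apart from the discount. Hence the $p_n$ are small, and $M_n$ decays slowly.

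Several ingredients have a history. The link between the increments of $\log M_n$ and the overlap is classical for directed polymers \cite{CH02,CSY}. Quadratic functionals like $Y_n$ were used by Carmona and Hu \cite{CH06}, and later in \cite{Y,JL}, to bound the overlap from below; here we need a bound from above. Berger and Nakajima \cite{BN} propagate a bound on a related functional along a percolation path, to estimate the free energy of the two-dimensional directed polymer. Finally, as in \cite{T}, we conclude from an inequality which has the free energy deficit on both sides. What is new, as far as we know, is the direct comparison of $\log M_n$ with $\log Y_n$, and the resulting Theorem~\ref{th:main}.

\section{Model and results}

Let $\tau=\{0=\tau_0<\tau_1<\dots\}$ be a renewal process with law $\bP$ and
\[
K(n):=\bP(\tau_1=n)=\frac{L(n)}{n^{1+\alpha}},\qquad \sum_{n\ge1}K(n)=1,
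\]
where $\alpha\ge0$ and $L$ is positive and slowly varying \cite{BGT}. Put $\delta_n:=\ind_{n\in\tau}$ and $u_n:=\bP(n\in\tau)$, so that $u_0=1$. Let $\omega_1,\omega_2,\dots$ be independent standard Gaussian variables, with expectation $\bbE$. For $\beta\ge0$ and $h\in\mathbb R$, the partition function and the quenched free energy are
\begin{equation}\label{eq:F}
Z_N:=\bE\Big[e^{\sum_{n=1}^N(\beta\omega_n+h)\delta_n}\,\delta_N\Big],\qquad
F(\beta,h):=\lim_{N\to\infty}\frac1N\,\bbE\log Z_N .
\end{equation}

We take the following standard facts from \cite[Chapters 2, 4 and 5]{G}. The limit exists, and $0\le F(\beta,h)\le F(0,h+\beta^2/2)$. The upper bound is the \emph{annealed} free energy, which is positive exactly when $h>h_c^a(\beta):=-\beta^2/2$. For $\Delta>0$, $F(0,\Delta)$ is the unique positive solution of
\begin{equation}\label{eq:pure}
\sum_{n\ge1}K(n)e^{-nF(0,\Delta)}=e^{-\Delta}.
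\end{equation}
In particular it is continuous and strictly increasing in $\Delta$. If $0<\alpha<1$, there is a slowly varying $\tilde L$ such that
\begin{equation}\label{eq:rv}
F(0,\Delta)=\Delta^{1/\alpha}\tilde L(1/\Delta).
\end{equation}
In the same range of $\alpha$, the renewal theorem \cite[Theorem B]{D} states that
\begin{equation}\label{eq:doney}
u_n\sim\frac{\alpha\sin(\pi\alpha)}{\pi}\,\frac1{L(n)\,n^{1-\alpha}}\qquad(n\to\infty).
\end{equation}
As in \cite{T}, \eqref{eq:doney} serves to decide how fast $\sum_n u_n^2$ grows.

Here are the three results of \cite{A,T} that we prove again. The first one is disorder irrelevance.

\begin{theorem}\label{th:irr}
Suppose that $0<\alpha<1/2$, or that $\alpha=1/2$ and $\sum_n n^{-1}L(n)^{-2}<\infty$. For each $\epsilon>0$ there is $\beta_0(\epsilon)>0$ such that
\begin{equation}\label{eq:goal}
(1-\epsilon)F(0,\Delta)\le F(\beta,h_c^a(\beta)+\Delta)\le F(0,\Delta)
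\end{equation}
whenever $\beta\le\beta_0(\epsilon)$ and $0<\Delta\le1$.
\end{theorem}

Thus the quenched and annealed critical points and exponents agree for small $\beta$. In the other cases $\Delta$ must not be too small compared with $\beta$.

\begin{theorem}\label{th:rel}
Suppose that $1/2<\alpha<1$. There are a slowly varying function $\check L$, a constant $\Delta_0>0$ and, for each $\epsilon>0$, a constant $a_1(\epsilon)$ such that \eqref{eq:goal} holds whenever
\[
a_1(\epsilon)\,\beta^{2\alpha/(2\alpha-1)}\check L(1/\beta)\le\Delta\le\Delta_0 .
\]
\end{theorem}

\begin{theorem}\label{th:marg}
Suppose that $\alpha=1/2$ and that $\ell(x):=\sum_{1\le n\le x}n^{-1}L(n)^{-2}$ diverges. There are a constant $\Delta_0>0$ and, for each $\epsilon>0$, a constant $a_2(\epsilon)$ such that \eqref{eq:goal} holds whenever $0<\Delta\le\Delta_0$ and
\[
\beta^{-2}\ge a_2(\epsilon)\,\ell\big(1/F(0,\Delta)\big).
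\]
\end{theorem}

\begin{rem}
These statements are slightly stronger than those of \cite{T}. The upper limit on $\Delta$ does not depend on $\epsilon$. Moreover, \cite[Theorem 2.4]{T} evaluates $\ell$ at $a_2(\epsilon)|\log F(0,\Delta)|/F(0,\Delta)$, which is a more restrictive condition because $\ell$ is non-decreasing. We do not recover the finer asymptotics of \cite{GT09,BL}.
\end{rem}

All three theorems follow from the next one. Define
\[
D(\Delta):=\sum_{n\ge0}u_n^2\,e^{-2nF(0,2\Delta)} .
\]
This is the mean number of common points of two independent copies of $\tau$, cut off at the scale of the correlation length.

\begin{theorem}\label{th:main}
For all $\alpha\ge0$, $\beta\ge0$ and $\Delta>0$,
\begin{equation}\label{eq:main}
0\le F(0,\Delta)-F(\beta,h_c^a(\beta)+\Delta)\le12\,(e^{\beta^2}-1)\,D(\Delta)\,F(0,2\Delta).
\end{equation}
\end{theorem}

\begin{rem}
Let the $\omega_n$ be any IID variables with all exponential moments. Put $h_c^a(\beta):=-\log\bbE e^{\beta\omega_1}$ and $\xi:=e^{\beta\omega_1+h_c^a(\beta)}$. The proof below uses the two moments in \eqref{eq:moments} only as upper bounds. So \eqref{eq:main} holds with $e^{\beta^2}$ replaced by $\max(\bbE\xi^2,\bbE\xi^{-1})=1+O(\beta^2)$, and Theorems \ref{th:irr}--\ref{th:marg} hold as well. A transient renewal is reduced to a recurrent one by normalizing $K$, which only shifts $h$.
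\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}
Take $h=h_c^a(\beta)+\Delta$ and write
\[
f:=F(0,\Delta),\qquad f':=F(0,2\Delta),\qquad g:=2(f'-f)>0 .
\]
We have to bound the deficit $d:=f-F(\beta,h)$, and we know that $0\le d\le f$.

\medskip\noindent{\sl Step 1: the tilt.}
By \eqref{eq:pure}, $\tilde K(n):=e^{\Delta-fn}K(n)$ is a probability. Let $\tilde\bP$ be the law of the corresponding renewal, and put $\tilde u_n:=\tilde\bP(n\in\tau)$, with $\tilde u_n=0$ for $n<0$. Set $\xi_n:=e^{\beta\omega_n-\beta^2/2}$ and $W_n:=\prod_{k=1}^n\xi_k^{\delta_k}$. For $m>n\ge0$ define
\[
M_n:=\tilde\bE[W_n],\qquad z_n(m):=\tilde\bE[W_n\delta_m],\qquad
Y_n:=\sum_{j>n}e^{-gj}z_n(j)^2 .
\]
For $n\ge1$ let $x_n:=z_{n-1}(n)$ and $p_n:=x_n/M_{n-1}\in(0,1]$. The logarithms of all these variables are integrable, since $|\log W_n|\le\sum_{k\le n}|\log\xi_k|$ for every $\tau$.

The definition of $\tilde K$ gives $Z_n=e^{fn}\xi_nx_n$. Also, given $\tau\cap[0,n-1]$ with last point $n-j$, the $\tilde\bP$-probability that $n\in\tau$ is $\tilde K(j)/\sum_{i\ge j}\tilde K(i)$. This is bounded away from $0$ uniformly in $j$, because $\tilde K(j+1)/\tilde K(j)\to e^{-f}<1$. So the $p_n$ are bounded below by a deterministic positive constant, and
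\begin{equation}\label{eq:rates}
\lim_{n\to\infty}\frac1n\,\bbE\log M_n=\lim_{n\to\infty}\frac1n\,\bbE\log x_n=-d .
\end{equation}

\medskip\noindent{\sl Step 2: adding one site.}
Let $\bbE_n$ denote the average over $\omega_n$ alone. The variable $\eta_n:=\xi_n-1$ is centered, and
\begin{equation}\label{eq:moments}
\bbE[\eta_n^2]=\bbE[\eta_n^2/\xi_n]=e^{\beta^2}-1=:\sigma^2 .
\end{equation}
From $W_n=W_{n-1}(1+\eta_n\delta_n)$ and the renewal property at $n$,
\begin{equation}\label{eq:rec}
M_n=M_{n-1}(1+p_n\eta_n),\qquad z_n(m)=z_{n-1}(m)+\eta_nx_n\tilde u_{m-n}\quad(m>n).
\end{equation}

We treat $M_n$ first. Use $\log(1+y)\ge y-y^2/(1+y)$, together with the convexity bound $1/(1+p_n\eta_n)\le1-p_n+p_n/\xi_n$. By \eqref{eq:moments} this gives
\begin{equation}\label{eq:M}
\bbE_n\log\frac{M_n}{M_{n-1}}\ge-\sigma^2p_n^2 .
\end{equation}

We turn to $Y_n$. Put
\[
S:=\sum_{j\ge0}e^{-gj}\tilde u_j^2,\qquad\theta:=\sigma^2S,
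\]
and assume for now that $\theta\le1$. Square the second identity in \eqref{eq:rec}, average over $\omega_n$ and sum over $m>n$. The cross term vanishes, and the term $m=n$ of $Y_{n-1}$ is missing. Hence
\begin{equation}\label{eq:EY}
\bbE_nY_n\le Y_{n-1}-(1-\theta)\,e^{-gn}x_n^2 .
\end{equation}
Next, let $T$ be the first point of $\tau$ in $[n,\infty)$. For $m\ge n$, the renewal property at $T$ and the Cauchy--Schwarz inequality give
\[
z_{n-1}(m)^2=\big(\tilde\bE[W_{n-1}\tilde u_{m-T}]\big)^2\le M_{n-1}\,\tilde\bE[W_{n-1}\tilde u_{m-T}^2].
\]
Since $\sum_me^{-gm}\tilde u_{m-T}^2=e^{-gT}S\le e^{-gn}S$, it follows that $Y_{n-1}\le Se^{-gn}M_{n-1}^2$. Dividing \eqref{eq:EY} by $Y_{n-1}$ and using $\log y\le y-1$, we obtain
\begin{equation}\label{eq:Y}
\bbE_n\log\frac{Y_n}{Y_{n-1}}\le-\frac{1-\theta}S\,p_n^2 .
\end{equation}

\medskip\noindent{\sl Step 3: comparing the decay rates.}
By \eqref{eq:M}, \eqref{eq:Y} and $\theta=\sigma^2S$, the sequence
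\[
(1-\theta)\,\bbE\log M_n-\theta\,\bbE\log Y_n
\]
is non-decreasing, and so bounded below. Insert $Y_n\ge e^{-g(n+1)}x_{n+1}^2$, divide by $n$ and use \eqref{eq:rates}. The result is $-(1-\theta)d+\theta(2d+g)\ge0$, that is, $d\le\theta(3d+g)$. As $d\le f$ and $3f+g\le3f'$, we conclude that
\begin{equation}\label{eq:d}
d\le3\theta f'=3\sigma^2Sf' .
\end{equation}
If $\theta>1$, then \eqref{eq:d} holds too, simply because $d\le f\le f'$.

\medskip\noindent{\sl Step 4: removing the tilt.}
It remains to check that $S\le4D(\Delta)$. The sequence $\kappa(n):=e^{-f'n}K(n)$ has total mass $e^{-2\Delta}$, by \eqref{eq:pure}. In terms of its convolution powers,
\[
a(n):=e^{-gn/2}\tilde u_n=\sum_{i\ge0}e^{\Delta i}\kappa^{*i}(n),\qquad
b(n):=e^{-f'n}u_n=\sum_{i\ge0}\kappa^{*i}(n).
\]
Comparing the coefficients of $\kappa^{*i}$ shows that $a=b*w$, where
\[
w:=\kappa^{*0}+(1-e^{-\Delta})\sum_{i\ge1}e^{\Delta i}\kappa^{*i},\qquad\|w\|_1=1+e^{-\Delta}\le2 .
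\]
Therefore $S=\|a\|_2^2\le\|w\|_1^2\,\|b\|_2^2\le4D(\Delta)$, and \eqref{eq:d} yields \eqref{eq:main}.\qed

\subsection{Proofs of Theorems \ref{th:irr}--\ref{th:marg}}
We may assume that $\epsilon<1$ and $\beta>0$. By \eqref{eq:rv}, the ratio $F(0,2\Delta)/F(0,\Delta)$ is bounded on $(0,1]$. Also $D\ge1$, and $e^{\beta^2}-1\le2\beta^2$ for $\beta\le1$. Theorem \ref{th:main} thus provides $c\in(0,1]$, depending only on $K$, such that
\begin{equation}\label{eq:crit}
\eqref{eq:goal}\text{ holds whenever }\ 0<\Delta\le1\ \text{ and }\ \beta^2D(\Delta)\le c\,\epsilon .
\end{equation}

\medskip\noindent{\sl Proof of Theorem \ref{th:irr}.}
By \eqref{eq:doney}, $\sum_nu_n^2<\infty$, and this sum bounds $D(\Delta)$. Take $\beta_0(\epsilon)^2:=c\,\epsilon/\sum_nu_n^2$.\qed

\medskip
In the two remaining cases we only need the size of $D(\Delta)$. By \eqref{eq:doney}, the function $U(x):=\sum_{n\le x}u_n^2$ is regularly varying with index $2\alpha-1$ \cite[Propositions 1.5.8 and 1.5.9a]{BGT}. Karamata's theorem \cite[Theorem 1.7.1]{BGT} then says that $\sum_nu_n^2e^{-sn}\sim\Gamma(2\alpha)U(1/s)$ as $s\searrow0$. With \eqref{eq:rv} we get, for some $C\in(0,\infty)$,
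\begin{equation}\label{eq:Dasym}
D(\Delta)\sim C\,U\big(1/F(0,\Delta)\big)\qquad(\Delta\searrow0).
\end{equation}

\medskip\noindent{\sl Proof of Theorem \ref{th:rel}.}
The function $D$ decreases continuously and strictly from $\infty$ to $1$. By \eqref{eq:Dasym} it is regularly varying at $0$ with index $-\gamma$, where $\gamma:=(2\alpha-1)/\alpha$. Define $\Delta_\beta$ by $D(\Delta_\beta)=\beta^{-2}$ if $\beta\le1/2$, and by $\Delta_\beta:=1$ otherwise. Inversion of a regularly varying function \cite[Theorem 1.5.12]{BGT} gives $\Delta_\beta=\beta^{2/\gamma}\check L(1/\beta)$, with $\check L$ slowly varying.

By Potter's bound \cite[Theorem 1.5.6]{BGT}, there is $\Delta_0\in(0,1)$ such that $D(s)/D(t)\le2(t/s)^{\gamma/2}$ for $0<t\le s\le\Delta_0$. Suppose that $a_1\ge1$ and $a_1\Delta_\beta\le\Delta\le\Delta_0$. Then $\beta\le1/2$, and
\[
\beta^2D(\Delta)=D(\Delta)/D(\Delta_\beta)\le2a_1^{-\gamma/2}.
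\]
For $a_1=a_1(\epsilon)$ large enough, \eqref{eq:crit} applies.\qed

\medskip\noindent{\sl Proof of Theorem \ref{th:marg}.}
Here $U$ is asymptotic to a multiple of $\ell$. By \eqref{eq:Dasym} there are $C'<\infty$ and $\Delta_0\in(0,1)$ such that $D(\Delta)\le C'\ell(1/F(0,\Delta))$ for $\Delta\le\Delta_0$. Take $a_2(\epsilon):=C'/(c\,\epsilon)$ and apply \eqref{eq:crit}.\qed

\begin{rem}
The paper \cite{T} also contains a separate improvement of the annealed upper bound, its Theorem 2.6. That bound does not need interpolation either: it is an instance of Morita's constrained annealing \cite{M}. For Gaussian disorder and any real $q$, Jensen's inequality gives $\bbE\log Z_N\le\log\bbE[Z_Ne^{-\beta q\sum_{n\le N}\omega_n}]$. Computing the right-hand side, one finds
\[
F(\beta,h_c^a(\beta)+\Delta)\le\beta^2q^2/2+F(0,\Delta-\beta^2q).
\]
We have nothing to add to the Taylor expansion of this bound carried out in \cite{T}.
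\end{rem}

\begin{thebibliography}{99}

\bibitem{A} K.~S. Alexander, \emph{The effect of disorder on polymer depinning transitions}, Comm. Math. Phys. \textbf{279} (2008), 117--146.

\bibitem{BL} Q. Berger and H. Lacoin, \emph{Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift}, J. Inst. Math. Jussieu \textbf{17} (2018), 305--346.

\bibitem{BN} Q. Berger and S. Nakajima, \emph{Sharp behavior of the free energy for the two-dimensional directed polymer model}, arXiv:2605.30707.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CH02} P. Carmona and Y. Hu, \emph{On the partition function of a directed polymer in a Gaussian random environment}, Probab. Theory Related Fields \textbf{124} (2002), 431--457.

\bibitem{CH06} P. Carmona and Y. Hu, \emph{Strong disorder implies strong localization for directed polymers in a random environment}, ALEA \textbf{2} (2006), 217--229.

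\bibitem{CSY} F. Comets, T. Shiga and N. Yoshida, \emph{Directed polymers in a random environment: path localization and strong disorder}, Bernoulli \textbf{9} (2003), 705--723.

\bibitem{D} R.~A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields \textbf{107} (1997), 451--465.

\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GT06} G. Giacomin and F.~L. Toninelli, \emph{Smoothing effect of quenched disorder on polymer depinning transitions}, Comm. Math. Phys. \textbf{266} (2006), 1--16.

\bibitem{GT09} G. Giacomin and F.~L. Toninelli, \emph{On the irrelevant disorder regime of pinning models}, Ann. Probab. \textbf{37} (2009), 1841--1875.

\bibitem{JL} S. Junk and H. Lacoin, \emph{Strong disorder and very strong disorder are equivalent for directed polymers}, arXiv:2402.02562.

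\bibitem{L} H. Lacoin, \emph{The martingale approach to disorder irrelevance for pinning models}, Electron. Commun. Probab. \textbf{15} (2010), 418--427.

\bibitem{M} T. Morita, \emph{Statistical mechanics of quenched solid solutions with application to magnetically dilute alloys}, J. Math. Phys. \textbf{5} (1964), 1401--1405.

\bibitem{T} F.~L. Toninelli, \emph{A replica-coupling approach to disordered pinning models}, Comm. Math. Phys. \textbf{280} (2008), 389--401.

\bibitem{Y} N. Yoshida, \emph{Localization for linear stochastic evolutions}, arXiv:0810.4218.

\end{thebibliography}

\end{document}
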